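\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\O{\mathcal O}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\eps{\varepsilon}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

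\begin{document}

\title{Seshadri constants and negative curves \\ on abelian surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand\thefootnote{}
\footnotetext{\emph{Keywords:} abelian surface, Seshadri constant, Pell equation, characteristic two, bielliptic surface.}
\footnotetext{\emph{Mathematics Subject Classification (2020):} 14C20, 14G17, 14K05.}}

\begin{abstract}
On a complex abelian surface, all Seshadri constants can be read off from the N\'eron--Severi lattice. The known proof passes through the Kummer K3 surface with its sixteen disjoint rational curves, a picture that breaks down in characteristic two. We determine the Seshadri constants of all ample line bundles on all abelian surfaces, over an algebraically closed field of any characteristic. The main step is to show that a negative curve on the blow-up of an abelian surface at one point has self-intersection $-1$ or $-4$. In characteristic two only $-1$ occurs. We deduce that the square of a supersingular elliptic curve has only integral Seshadri constants if and only if the characteristic is two. We also prove that the least Seshadri constant of an ample line bundle on a bielliptic surface is rational, which settles the case left open by Hanumanthu and Roy.
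\end{abstract}

\section*{Introduction}

This paper is concerned with the local positivity of line bundles on abelian surfaces over fields of positive characteristic. If $L$ is an ample line bundle on a smooth projective surface $S$, then its \emph{Seshadri constant} at $x\in S$ is
\[
   \eps(L,x)=\inf_C\ \frac{L\cdot C}{\mult_x C}\,,
\]
where $C$ runs through the irreducible curves containing $x$. One always has $\eps(L,x)\le\sqrt{L^2}$. On an abelian surface the point plays no role, and we drop it from the notation. Exact values are known on few surfaces, and by recent work of Laface and Ugaglia \cite{LU} they need not be rational.

For \emph{complex} abelian surfaces the theory is complete. Bauer and Szemberg \cite{BSz} used Pell's equation to produce even theta functions of high multiplicity, and concluded that all Seshadri constants are rational. Bauer \cite{Bauer} computed them for Picard number one. The numerical types of the relevant curves were found by Bauer, Grimm and Schmidt \cite{BGS} and by Bauer and Schmidt \cite[Prop.~1.3]{BS}. From this, Schmidt \cite{Schmidt} derived a description of all Seshadri constants in terms of the intersection form.

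It is natural to ask what becomes of these results in characteristic $p$. Lifting to characteristic zero gives only upper bounds, since new curves may appear under specialization. Moreover, the Picard number can now be six, and the self-intersection of curves can be unbounded below even on a rational surface \cite{CvDB}. For odd $p$ one can still work with the usual Kummer surface. The real difficulty lies in characteristic two. There the quotient $A/\{\pm1\}$ has wild singularities, and for supersingular $A$ it is a rational surface with an elliptic double point \cite{Katsura,Shioda74}.

We give an answer that covers all cases. It is phrased in terms of the following classes.

\begin{introdefinition}
Let $A$ be an abelian surface. A \emph{Pell class} on $A$ is a non-zero nef class $D\in\NS(A)$ such that $D^2+1$ is a perfect square. We put $m(D)=\sqrt{D^2+1}$.
\end{introdefinition}

For instance, an elliptic curve has a Pell class with $m(D)=1$. If $L$ is ample and $(\ell,j)$ is a positive solution of $\ell^2-L^2j^2=1$, then $jL$ is a Pell class with $m(jL)=\ell$. Our first result says that these classes account for all negative curves on the blow-up of $A$ at a point.

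\begin{introtheorem}\label{thm:negative}
Let $A$ be an abelian surface over an algebraically closed field of characteristic $p\ge0$. Let $C\subset A$ be an irreducible curve whose multiplicity $m=\mult_0C$ satisfies $C^2<m^2$. Then there is a Pell class $D$ such that one of the following holds:
\begin{itemize}
\item[\rm(i)] $C\equiv D$ and $m=m(D)$.
\item[\rm(ii)] $p\ne2$, $C\equiv 2D$ and $m=2m(D)$.
\end{itemize}
In particular, every negative curve on $\Bl_0(A)$ has self-intersection $-1$ or $-4$. If $p=2$, then it has self-intersection $-1$.
\end{introtheorem}

Case (ii) does occur whenever $p\ne2$ (see Example~\ref{ex:minus-four}). So the list of negative curves depends on the characteristic. The Seshadri constants, however, are given by one formula in all cases:

\begin{introtheorem}\label{thm:formula}
Let $L$ be an ample line bundle on an abelian surface $A$ over an algebraically closed field. Then
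\[
   \eps(L)=\min\left(\Big\{\sqrt{L^2}\Big\}\cup
   \Big\{\frac{L\cdot D}{m(D)}\ \Big|\ D\text{ a Pell class on }A\Big\}\right),
\]
and this number is rational.
\end{introtheorem}

Over the complex numbers, Theorems~\ref{thm:negative} and \ref{thm:formula} are the results of \cite{BSz,BGS,BS,Schmidt} mentioned above. The right-hand side of the formula involves only the lattice $\NS(A)$ and its positive cone. Hence one may compare surfaces over different fields.

\begin{introcorollary}\label{cor:lattice}
Let $A$ and $B$ be abelian surfaces over algebraically closed fields, possibly of different characteristics. An isometry $\NS(A)\to\NS(B)$ that maps some ample class to an ample class preserves all Seshadri constants.
\end{introcorollary}

The supersingular lattices of rank six have no complex counterpart. For complex abelian surfaces, the question of when all Seshadri constants are integers was studied in \cite{BGS}. For the square of a supersingular elliptic curve we obtain:

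\begin{introtheorem}\label{thm:integral}
Let $E$ be a supersingular elliptic curve in characteristic $p$. All ample line bundles on $E\times E$ have integral Seshadri constant if and only if $p=2$.
\end{introtheorem}

Finally, we turn to bielliptic surfaces. Here $\eps(L,x)$ varies with $x$, and one considers the \emph{least Seshadri constant} $\inf_x\eps(L,x)$. Hanumanthu and Roy \cite{HR} proved over the complex numbers that it is rational for six of the seven types of bielliptic surfaces. Type 6, with group $\Z/3\times\Z/3$, remained open. A short reduction to abelian surfaces treats all types at once.

\begin{introtheorem}\label{thm:bielliptic}
Let $S$ be a bielliptic surface in characteristic $p\ne2,3$. Then the least Seshadri constant of every ample line bundle on $S$ is rational.
\end{introtheorem}

We do not determine the Seshadri constants at very general points of bielliptic surfaces.

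As in \cite{BSz,Bauer}, the proofs of Theorems~\ref{thm:negative} and \ref{thm:formula} exploit the involution $-1$. The difference is that in characteristic two we never resolve the quotient. Sect.~\ref{sec:even} provides a Riemann--Roch formula for invariant sections, in which the number of odd halfperiods is replaced by the dimension of an ideal on the group scheme $A[2]$. Sect.~\ref{sec:local} collects the facts that we need about the local ring of the quotient at the origin. These are combined in Sect.~\ref{sec:negative} to prove Thm.~\ref{thm:negative}. Sect.~\ref{sec:seshadri} contains the proofs of Thms.~\ref{thm:formula} and \ref{thm:integral} and of Cor.~\ref{cor:lattice}, and Sect.~\ref{sec:bielliptic} that of Thm.~\ref{thm:bielliptic}.

The ground field $k$ is algebraically closed of characteristic $p\ge0$. Curves are reduced, and $\equiv$ denotes numerical equivalence.

\section{Even sections of symmetric line bundles}\label{sec:even}

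Our reference for abelian varieties is \cite{Mumford}. Let $A$ be an abelian surface, let $\iota=-1$, and let
\[
   \pi:A\to K=A/\langle\iota\rangle
\]
be the quotient map. The fixed scheme of $\iota$ is the group scheme $A[2]$, which has length $16$ in every characteristic. Outside of $A[2]$ the map $\pi$ is an \'etale double cover. The involution $\iota$ acts trivially on $\NS(A)$ and by inversion on $\Pic^0(A)$.

By a \emph{symmetric line bundle} we mean a line bundle $M$ together with an involution of $M$ that lifts $\iota$. Such a lift exists whenever $\iota^*M\simeq M$, and it is unique up to sign. We write $M^+\subset\pi_*M$ for the coherent sheaf of invariant sections on $K$. Two examples will be used.
\begin{itemize}
\item If $C$ is a curve with $\iota(C)=C$, then its ideal sheaf $\O_A(-C)\subset\O_A$ is symmetric.
\item For any line bundle $N$, the bundle $N\otimes\iota^*N$ is symmetric by exchange of the factors. Near each point of $A[2]$ it has an invariant generator, namely $s\otimes\iota^*s$ for a local generator $s$ of $N$.
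\end{itemize}

\begin{definition}
Let $M$ be a symmetric line bundle. On $M|_{A[2]}$ the involution is multiplication by a function $e_M\in\O(A[2])$ with $e_M^2=1$. We put
\[
   \nu(M)=\dim_k\ (e_M-1)\cdot\O(A[2])\,.
\]
\end{definition}

Note that $\nu(M^{-1})=\nu(M)$ and $\nu(N\otimes\iota^*N)=0$. If $p\ne2$, then $\nu(M)$ counts the halfperiods at which $\iota$ acts by $-1$ on the fibre, and the next formula is classical. The point is that it remains true for $p=2$.

\begin{proposition}\label{prop:RR}
Every symmetric line bundle $M$ on $A$ satisfies
\[
   \chi(K,M^+)=2+\frac{M^2-\nu(M)}4\,.
\]
If $H^2(A,M)=0$, then $h^0(K,M^+)\ge\chi(K,M^+)$.
\end{proposition}

\begin{proof}
Let $t=1+\iota$, viewed as an $\O_K$-linear endomorphism of $\pi_*M$. Its image lies in $M^+$, and it equals $M^+$ where $\pi$ is \'etale. So $M^+/\im t$ has finite length. If $H^2(A,M)=0$, then $H^2(K,\im t)=0$, because $\im t$ is a quotient of $\pi_*M$. Hence $H^2(K,M^+)=0$, which gives the second assertion.

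To prove the formula, suppose first that $p\ne2$. Let $\sigma:\tilde A\to A$ be the blow-up of the sixteen halfperiods, and let $q:\tilde A\to X$ be the quotient map to the Kummer K3 surface. Let $Z$ be the sum of the $\nu(M)$ exceptional curves over the points where $e_M=-1$. Invariant local sections of $\sigma^*M$ vanish along $Z$, and $\sigma^*M(-Z)=q^*N$ for the line bundle $N=(q_*\sigma^*M)^\iota$ on $X$. Taking invariants is exact, so Riemann--Roch on $X$ yields
\[
   \chi(K,M^+)=\chi(X,N)=2+\frac{N^2}2=2+\frac{M^2-\nu(M)}4\,.
\]

Now let $p=2$. Then $t^2=0$ and $M^+=\ker t$. For a module or sheaf $F$ with an action of $\iota$, put $H(F)=\ker t/\im t$, and denote its length by $h(F)$. We have
\begin{equation}\label{eq:chi}
   \frac{M^2}2=\chi(\pi_*M)=\chi(\ker t)+\chi(\im t)=2\chi(M^+)-h(\pi_*M)\,.
\end{equation}
We compute the last term locally. Let $P$ be a closed point of $A[2]$, let $x,y$ be regular parameters of $\O_{A,P}$, and put
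\[
   a=x+\iota x\,,\qquad b=y+\iota y\,.
\]
These elements are invariant. The automorphism that $\iota$ induces on $\O_{A,P}/(a,b)$ fixes $x$ and $y$, and is therefore the identity. So $(a,b)$ is the ideal of the fixed scheme $A[2]$ at $P$. In particular, $a,b$ is a regular sequence.

Let $F$ be an $\O_{A,P}$-module with a compatible action of $\iota$. For invariant $s\in F$ we have $as=t(xs)$ and $bs=t(ys)$. Thus $a$ and $b$ annihilate $H(F)$. If $a$ is a non-zero-divisor on $F$, then the homology sequence of $0\to F\xrightarrow{a}F\to F/aF\to0$ with respect to $t$ therefore reduces to
\[
   0\to H(F)\to H(F/aF)\to H(F)\to0\,,
\]
and likewise for $b$. We apply this first to $M_P$ and $a$, and then to $M_P/aM_P$ and $b$. Summing over $P$, we get
\[
   h(M|_{A[2]})=4\,h(\pi_*M)\,.
\]
On the $16$-dimensional space $M|_{A[2]}$, the operator $t$ is multiplication by $e_M-1$, and so it has rank $\nu(M)$. Hence $h(M|_{A[2]})=16-2\nu(M)$. Inserting $h(\pi_*M)=4-\nu(M)/2$ in \eqref{eq:chi} completes the proof.
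\end{proof}

Next we examine the small values of $\nu$. Again the statements are well known for $p\ne2$. We give arguments that do not require $A[2]$ to be reduced.

\begin{proposition}\label{prop:nu}
Let $M$ be a symmetric line bundle on $A$.
\begin{itemize}
\item[\rm(i)] If $\nu(M)=0$, then $M\simeq N\otimes\iota^*N$ as symmetric line bundles, for some line bundle $N$. In particular, $M\equiv2N$, and $M$ has an invariant generator near the origin.
\item[\rm(ii)] If $M$ is ample and $M^2\equiv2\pmod4$, then $\nu(M)\ge6$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Equip the Poincar\'e bundle $\mathcal P$ on $A\times\hat A$ with the lift of $-1$ that is trivial at the origin. We first check that the resulting function $e_{\mathcal P}$ on $A[2]\times\hat A[2]$ is the Weil pairing $e_2$, which is perfect by \cite[\S15, Thm.~1]{Mumford}.

Let $x$ and $Q$ be points of $A[2]$ and $\hat A[2]$ with values in a scheme $T$. We regard $Q$ as a rigidified line bundle on $A\times T$, with the involution induced from $\mathcal P$. The bundle $[2]^*Q$ has a nowhere vanishing section $s$, and the Weil pairing is defined by $t_x^*s=e_2(x,Q)\,s$. The section $s$ is invariant under $\iota$, because $\iota s/s$ is a function on $T$ that equals $1$ along the zero section. After a faithfully flat base change we may write $x=2y$, and then $-y=y+x$. So $\iota$ maps the generator $s(y)$ of the fibre $Q_x$ to
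\[
   s(-y)=s(y+x)=e_2(x,Q)\,s(y)\,,
\]
as claimed.

Suppose now that $\nu(M)=0$, i.e., that $e_M=1$. With $\mu$ denoting the group law, we have
\[
   \mu^*M\otimes p_1^*M^{-1}\otimes p_2^*M^{-1}\simeq(1\times\varphi_M)^*\mathcal P\,.
\]
The involutions on both sides agree, since both are trivial at the origin. Hence
\[
   e_2(x,\varphi_M(y))=e_M(x+y)\,e_M(x)^{-1}e_M(y)^{-1}=1
\]
for all scheme-valued points $x,y$ of $A[2]$. It follows that $A[2]\subset\ker\varphi_M$ as group schemes. By \cite[\S23, Thm.~3]{Mumford}, this means that $M\simeq N^{\otimes2}$ for a line bundle $N$. So
\[
   M\simeq(N\otimes\iota^*N)\otimes Q\qquad\text{with }Q\in\Pic^0(A)\,.
\]
The bundle $Q$ inherits a symmetric structure with $e_Q=1$. Being symmetric, it lies in $\hat A[2](k)$, and $e_2(\,\cdot\,,Q)=e_Q=1$. Therefore $Q$ is the trivial bundle with the trivial involution.

(ii) Write $M^2=2d$ with $d$ odd. By \cite[\S23, Thm.~4 and Cor.~1]{Mumford} there are an isogeny $g:A\to B$ of degree $d$ and an ample line bundle $\Theta$ on $B$ with $\Theta^2=2$ and $g^*\Theta\simeq M$. The bundle $\iota^*\Theta\otimes\Theta^{-1}$ lies in the group $(\ker\hat g)(k)$. This group has odd order, so the bundle is the square of an element $Q$ of the same group. After replacing $\Theta$ by $\Theta\otimes Q$, we have $\iota^*\Theta\simeq\Theta$. We choose the involution on $\Theta$ so that it pulls back to the one on $M$.

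Since $d$ is odd, $g$ induces an isomorphism $A[2]\to B[2]$. Thus $\nu(\Theta)=\nu(M)$, and Prop.~\ref{prop:RR} gives
\[
   1=h^0(B,\Theta)\ge\chi(\Theta^+)=2+\frac{2-\nu(M)}4\,.
\]
This is the asserted inequality.
\end{proof}

\section{The Kummer surface at the origin}\label{sec:local}

Let $k[[x,y]]$ be the completed local ring of $A$ at $0$, and let $\m$ be its maximal ideal. The ring of invariants
\[
   R=k[[x,y]]^\iota
\]
is the completed local ring of $K$ at $o=\pi(0)$. We denote its maximal ideal by $\n$. It is a double point in every characteristic; for $p=2$ this is due to Artin \cite{Artin}. We need only the following consequences, and include the proof.

\begin{lemma}\label{lem:double-point}
We have $\n\subset\m^2$, and $\dim_kR/\n^j\le j^2$ for all $j\ge1$.
\end{lemma}

\begin{proof}
For $p\ne2$ the inclusion holds because $\iota$ acts by $-1$ on $\m/\m^2$. For $p=2$, the elements $a=x+\iota x$ and $b=y+\iota y$ generate the ideal $I$ of $A[2]$. This ideal is $\m$-primary, hence not principal, and so $a,b$ form a basis of $I/\m I$. For $f\in R$, Taylor expansion gives
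\[
   0=\iota f-f\equiv\frac{\partial f}{\partial x}\,a+\frac{\partial f}{\partial y}\,b\pmod{I^2}\,.
\]
Thus both partial derivatives lie in $\m$, which shows that $\n\subset\m^2$.

For any $p$, put $u=x\cdot\iota x$ and $v=y\cdot\iota y$. Their leading forms are $-x^2$ and $-y^2$. So $k[[x,y]]$ is free of rank four over $R_0=k[[u,v]]$. The ring $R$ is normal of dimension two, hence Cohen--Macaulay, and it is therefore free of rank two over $R_0$. We write $R=R_0\oplus R_0z$ with $z\in\n$, and
\[
   z^2=\alpha z+\beta\qquad\text{with }\alpha,\beta\in R_0\,.
\]
As $R/(u,v)R$ is a local algebra of dimension two over $k$, both $\alpha$ and $\beta$ lie in $(u,v)R_0$. Then $\beta=z^2-\alpha z\in\m^4$, and this forces $\beta\in(u,v)^2R_0$. Consequently $\n=(u,v,z)$ and $\n^2=(u,v)\n$. So $\n^i/\n^{i+1}$ is spanned by the $2i+1$ monomials of degree $i$ in $u,v,z$ that are at most linear in $z$. Summing over $i<j$ yields the bound.
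\end{proof}

The next lemma is the reason why case (ii) of Theorem~\ref{thm:negative} disappears in characteristic two.

\begin{lemma}\label{lem:square}
Let $p=2$, and let $f\in R$ have even order $m\ge2$ as an element of $k[[x,y]]$. Then both partial derivatives of $f$ lie in $\m^m$.
\end{lemma}

\begin{proof}
The ideal $I$ of $A[2]$ is generated by $\xi=[2]^*x$ and $\eta=[2]^*y$. Since $[2]$ has zero differential, $\xi$ and $\eta$ lie in $k[[x^2,y^2]]$. Let $r\ge2$ be the smaller of their orders, and let $\xi_r,\eta_r$ be their homogeneous parts of degree $r$. From $\iota=\mathrm{id}-[2]$ we obtain
\[
   \iota x\equiv x+\xi\,,\qquad\iota y\equiv y+\eta\pmod{\m I}\,.
\]
Let $F$ be the leading form of $f$, and let $F_x,F_y$ be its partial derivatives. The part of degree $m+r-1$ of the equation $\iota f-f=0$ and Euler's identity read
\[
   \xi_rF_x+\eta_rF_y=0\qquad\text{and}\qquad xF_x+yF_y=mF=0\,.
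\]
The determinant of this linear system is $y\xi_r+x\eta_r$. Its two summands have no monomial in common and are not both zero. Hence $F_x=F_y=0$.
\end{proof}

\section{Pell classes and negative curves}\label{sec:negative}

We first show that every Pell class gives rise to a divisor of high multiplicity. The dimension count is the one from \cite[Thm.~A.1]{BSz}. The previous two sections make it available in all characteristics.

\begin{proposition}\label{prop:existence}
For every Pell class $D$ there is an effective divisor $\Delta\equiv2D$ with $\mult_0\Delta\ge2m(D)$.
\end{proposition}

\begin{proof}
Let $N$ be a line bundle in the class $D$, and put $M=N\otimes\iota^*N$ and $m=m(D)$. Since $M$ is nef and numerically non-trivial, $M^{-1}$ has no sections, and so $H^2(A,M)=0$. By Prop.~\ref{prop:RR},
\[
   h^0(K,M^+)\ge2+D^2=m^2+1\,.
\]
The stalk of $M^+$ at $o$ is free of rank one. By Lemma~\ref{lem:double-point}, some non-zero section of $M^+$ therefore has its germ in $\n^mM^+$. Since $\n^m\subset\m^{2m}$, it vanishes to order at least $2m$ as a section of $M$.
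\end{proof}

Conversely, a symmetric curve of high multiplicity has a very singular image in $K$. The following lemma makes this precise.

\begin{lemma}\label{lem:delta}
Let $C\subset A$ be an irreducible curve with $\iota(C)=C$ and $m=\mult_0C\ge1$. Let $\delta$ be the $\delta$-invariant of the curve $\Gamma=\pi(C)$ at $o$. Then
\[
   \delta\ge\Big\lfloor\frac{m^2}4\Big\rfloor\,.
\]
If $m$ is odd and $C$ has an invariant local equation at $0$, then the inequality is strict.
\end{lemma}

\begin{proof}
Let $B$ be the completed local ring of $\Gamma$ at $o$, which is a quotient of $R$. Denote by $\tilde B$ its normalization, and by $B'$ the normalization of the completed local ring of $C$ at $0$. Both are products of discrete valuation rings. The map $C\to\Gamma$ has degree two and $\pi^{-1}(o)=\{0\}$, so $B'$ is free of rank two over $\tilde B$. We have $\dim_kB'/\m B'=m$. Using $\n\subset\m^2$, we find
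\[
   2\dim_k\tilde B/\n\tilde B=\dim_kB'/\n B'\ge\dim_kB'/\m^2B'=2m\,.
\]
Therefore, for every $j\ge1$,
\begin{equation}\label{eq:delta}
   \delta+\dim_kB/\n^jB=\dim_k\tilde B/\n^jB\ge\dim_k\tilde B/\n^j\tilde B\ge jm\,.
\end{equation}
We take $j=\lceil m/2\rceil$. By Lemma~\ref{lem:double-point} we have $\dim_kB/\n^jB\le j^2$, and hence
\[
   \delta\ge j(m-j)=\lfloor m^2/4\rfloor\,.
\]

Suppose that $m=2j-1$ and that $f\in R$ is a local equation of $C$. Then $f\notin\n^j$, because $\n^j\subset\m^{2j}$. On the other hand, $f$ maps to zero in $B$. So $\dim_kB/\n^jB\le j^2-1$, and \eqref{eq:delta} gives the strict inequality.
\end{proof}

We can now compare this local estimate with the arithmetic genus of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Curves on $A$ have non-negative self-intersection, so $m\ge1$. The curve $\iota(C)$ is numerically equivalent to $C$ and has multiplicity $m$ at $0$. If it were different from $C$, we would get $C^2=C\cdot\iota(C)\ge m^2$. Hence $\iota(C)=C$.

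Put $M=\O_A(-C)$ and $\nu=\nu(M)$. The ideal sheaf of $\Gamma=\pi(C)$ in $\O_K=\O_A^+$ is $M^+$. Applying Prop.~\ref{prop:RR} to $\O_A$ and to $M$, we obtain
\[
   p_a(\Gamma)=1-\chi(\O_K)+\chi(M^+)=1+\frac{C^2-\nu}4\,.
\]
As $\Gamma$ is integral, we have $\delta\le p_a(\Gamma)$. So Lemma~\ref{lem:delta} gives
\begin{equation}\label{eq:genus}
   \Big\lfloor\frac{m^2}4\Big\rfloor\le\delta\le1+\frac{C^2-\nu}4\,.
\end{equation}
Consider the positive integer $\kappa=m^2-C^2$. It has the same parity as $m$, since $C^2$ is even. By \eqref{eq:genus},
\[
   \kappa\le4-\nu\quad\text{if $m$ is even,}\qquad
   \kappa\le5-\nu\quad\text{if $m$ is odd.}
\]
We go through the possible values of $\kappa$.

If $\kappa=1$, then the class $D$ of $C$ is a Pell class with $m(D)=m$. This is case (i).

If $\kappa=2$ or $\kappa=3$, then $C^2\equiv2\pmod4$. In particular $C^2>0$, so that $M^{-1}$ is ample. Prop.~\ref{prop:nu}(ii) gives $\nu\ge6$, which contradicts the inequalities above.

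If $\kappa=5$, then $m$ is odd and $\nu=0$, and equality holds throughout \eqref{eq:genus}. By Prop.~\ref{prop:nu}(i), the curve $C$ has an invariant local equation at $0$. This contradicts the last assertion of Lemma~\ref{lem:delta}.

If $\kappa=4$, then $m$ is even and $\nu=0$. By Prop.~\ref{prop:nu}(i), we have $C\equiv2D$ for some $D\in\NS(A)$, and $C$ has an invariant local equation $f$ at $0$. From $D^2=(m/2)^2-1$ we see that $D$ is a Pell class with $m=2m(D)$. It remains to show that $p\ne2$. For this we differentiate the equation of $C$, in the manner of \cite{EL}. Choose a translation-invariant vector field $\partial$ on $A$ that is transversal to $C$ at some smooth point. Applying $\partial$ to local equations of $C$ defines a non-zero section of the line bundle $\O_C(C)$, whose degree is $C^2$. If $p=2$, then $\partial f\in\m^m$ by Lemma~\ref{lem:square}. On the normalization of $C$, the section then has at least $\dim_kB'/\m^mB'=m^2$ zeros over the origin, where $B'$ is as in the proof of Lemma~\ref{lem:delta}. This gives $C^2\ge m^2$, a contradiction. So we are in case (ii).

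Finally, a negative curve on $\Bl_0(A)$ is either the exceptional curve or the proper transform of a curve $C$ as above. In the latter case its self-intersection is $-\kappa$.
\end{proof}

\begin{example}\label{ex:minus-four}
Let $p\ne2$, and let $\Theta$ be a smooth curve of genus two, embedded in its Jacobian by means of a Weierstrass point. As in \cite{Steffens}, consider its image $C$ under the \'etale map $[2]$. No non-zero translation preserves $\Theta$, so $\Theta\to C$ is birational and $C\equiv4\Theta$. The points of $\Theta$ that map to the origin are the six Weierstrass points. Thus $C^2-(\mult_0C)^2=32-36=-4$.
\end{example}

\section{Seshadri constants on abelian surfaces and sample computations}\label{sec:seshadri}

We will use a standard finiteness statement, which over the complex numbers can be found in \cite{Oguiso}. Its proof does not depend on the characteristic.

\begin{lemma}\label{lem:finite}
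Let $L$ be an ample line bundle on a smooth projective surface $S$, and let $0<\alpha<\sqrt{L^2}$. As $x$ ranges over $S$ and $C$ over the irreducible curves through $x$, the quotient $L\cdot C/\mult_xC$ takes only finitely many values $\le\alpha$.
\end{lemma}

\begin{proof}
Fix $\beta$ with $\alpha<\beta<\sqrt{L^2}$. By Riemann--Roch there is an integer $n$ such that $nL$ is very ample and, for every $x\in S$, some divisor $\Delta_x\in|nL|$ has multiplicity at least $n\beta$ at $x$. If $L\cdot C\le\alpha\mult_xC$, then $\Delta_x\cdot C<\mult_x\Delta_x\cdot\mult_xC$. So $C$ is a component of $\Delta_x$. It follows that $L\cdot C\le nL^2$. Since $nL$ is very ample, we also have $\mult_xC\le nL\cdot C$. Hence numerator and denominator are both bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula} and Corollary~\ref{cor:lattice}]
Every effective divisor $\Delta$ through $0$ satisfies $\eps(L)\le L\cdot\Delta/\mult_0\Delta$. By Prop.~\ref{prop:existence} we therefore have $\eps(L)\le L\cdot D/m(D)$ for every Pell class $D$. So $\eps(L)$ is a lower bound for the set in the theorem, and we have to show that it belongs to this set.

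This is clear if $\eps(L)=\sqrt{L^2}$. Otherwise Lemma~\ref{lem:finite} provides an irreducible curve $C$ with $\eps(L)=L\cdot C/m$, where $m=\mult_0C$. The Hodge index theorem gives
\[
   L^2\,C^2\le(L\cdot C)^2<L^2\,m^2\,.
\]
So Theorem~\ref{thm:negative} applies, and in both of its cases we have $L\cdot C/m=L\cdot D/m(D)$.

As for rationality, we need only exclude that $\eps(L)=\sqrt{L^2}$ when $L^2$ is not a square. In that case the equation $\ell^2-L^2j^2=1$ has a solution in positive integers, and the Pell class $jL$ gives $\eps(L)\le jL^2/\ell<\sqrt{L^2}$.

On an abelian surface, a class $D$ is nef if and only if $D^2\ge0$ and $D\cdot H\ge0$ for one given ample class $H$. An isometry as in the corollary therefore matches the Pell classes of $A$ with those of $B$, and the corollary follows.
\end{proof}

In explicit cases few Pell classes have to be inspected. Indeed, $m(D)$ is odd because $D^2$ is even, and the Hodge index theorem shows that
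\begin{equation}\label{eq:hodge}
   \Big(\frac{L\cdot D}{m(D)}\Big)^2\ge L^2\Big(1-\frac1{m(D)^2}\Big)\,.
\end{equation}

\begin{example}\label{ex:jacobian}
Let $\Theta$ be a smooth curve of genus two in its Jacobian $A$. Then $\eps(\Theta)=\frac43$ in every characteristic, as in the complex case \cite{Steffens}. The Pell class $2\Theta$ gives $\eps(\Theta)\le\frac43$. By \eqref{eq:hodge}, a smaller value could only come from a curve $C$ whose Pell class has $m(D)=1$, i.e., from a curve with $C^2=0$. Such a curve is elliptic, and we would have $\Theta\cdot C=1$. But then $\Theta\to A/C$ would have degree one, which is impossible.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
The ring $\End(E)$ is a maximal order in the quaternion algebra over $\Q$ that is ramified at $p$ and $\infty$. We identify $\NS(E\times E)$ with the group of hermitian matrices
\[
   L=\begin{pmatrix}a&\lambda\\\bar\lambda&b\end{pmatrix},
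   \qquad a,b\in\Z,\quad\lambda\in\End(E)
\]
(see \cite[\S2]{IKO}). Here $a$ and $b$ are the degrees of $L$ on the two factors, the intersection product is
\[
   L\cdot L'=ab'+a'b-\tr(\lambda\bar\lambda')\,,
\]
and an automorphism $g\in\mathrm{GL}_2(\End(E))$ acts by $L\mapsto\bar g^{\,t}Lg$. In particular, $L^2=2(ab-\deg\lambda)$.

\emph{The case $p=2$.} Here $\End(E)$ is the ring of Hurwitz quaternions. Every real quaternion differs from a Hurwitz quaternion by an element of norm at most $\frac12$. Given an ample class $L$, we move it by an automorphism so that $a$ becomes minimal. A shear replaces $\lambda$ by $\lambda+aq$ with $q\in\End(E)$ and leaves $a$ unchanged. So we may also assume that $\deg\lambda\le a^2/2$. By minimality $b\ge a$, and hence $L^2\ge a^2$. This shows:
\begin{equation}\label{eq:elliptic}
   \text{For every ample $L$ there is an elliptic curve $F\ni0$ with $L\cdot F\le\sqrt{L^2}$.}
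\end{equation}
Suppose that $C$ is an irreducible curve with $0<C^2<m^2$, where $m=\mult_0C$. Applying \eqref{eq:elliptic} to the ample class of $C$ gives $m\le C\cdot F\le\sqrt{C^2}<m$, which is absurd. So every irreducible curve with $C^2<m^2$ has $C^2=0$ and is elliptic. If $\eps(L)<\sqrt{L^2}$, then $\eps(L)$ is thus the degree of an elliptic curve. If $\eps(L)=\sqrt{L^2}$, then the same is true by \eqref{eq:elliptic}. In both cases $\eps(L)$ is an integer.

\emph{The case $p=3$.} The curve $E$ is given by $y^2=x^3-x$. It has an automorphism $i$ with $i^2=-1$ and a Frobenius endomorphism $\phi$ of degree three. We take $a=b=3$ and $\lambda=\phi\,(1+i)$. Then $\deg\lambda=6$, and $L$ is ample with $L^2=6$. Since the quaternion algebra is ramified at $3$, an endomorphism whose degree is divisible by $3$ also has trace divisible by $3$. Hence $L\cdot D\in3\Z$ for all $D\in\NS(E\times E)$.

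Let $D$ be a Pell class. If $m(D)=1$, then $L\cdot D\ge3$. If $m(D)=3$, then $L\cdot D\ge\sqrt{48}$ by \eqref{eq:hodge}, and so $L\cdot D\ge9$. If $m(D)\ge5$, then $L\cdot D/m(D)\ge\frac{12}5$ by \eqref{eq:hodge}, with equality for $D=2L$. Theorem~\ref{thm:formula} gives $\eps(L)=\frac{12}5$.

\emph{The case $p\ge5$.} By \cite[\S3]{IKO} there is a smooth curve of genus two whose Jacobian is isomorphic to a product of two supersingular elliptic curves. By a theorem of Deligne \cite[Thm.~3.5]{Shioda79}, all such products are isomorphic to $E\times E$. So the value $\frac43$ occurs, by Example~\ref{ex:jacobian}.
\end{proof}

\section{The least Seshadri constant on bielliptic surfaces}\label{sec:bielliptic}

In this section we assume $p\ne2,3$. A bielliptic surface is then a quotient
\[
   S=(E\times F)/G\,,
\]
where $E$ and $F$ are elliptic curves and $G\subset F$ is a finite subgroup. The group $G$ acts on $F$ by translations, and it acts on $E$ by automorphisms of the curve that are not all translations (see \cite{BM}).

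Fuentes Garc\'\i a \cite{Fuentes} studied multi-point Seshadri constants at finite subgroups of an abelian surface by passing to the quotient. The same device applies here, because one of the $G$-orbits is a subgroup.

\begin{lemma}\label{lem:orbit}
For a suitable choice of the origin of $E$, the $G$-orbit of $(0,0)$ is a subgroup of $E\times F$.
\end{lemma}

\begin{proof}
Write the action on $E$ as $g(e)=\alpha(g)e+c(g)$, where $\alpha(g)$ is a group automorphism. The group $\alpha(G)$ is non-trivial, and it is cyclic since $p\ne2,3$. Choose $g_0$ such that $\alpha(g_0)$ generates it. Then $g_0$ has a fixed point on $E$, and we take this point as the origin, so that $c(g_0)=0$.

As $G$ is abelian, we have $c(g)=gg_0(0)=g_0g(0)=\alpha(g_0)c(g)$ for all $g\in G$. So every $c(g)$ is fixed by $\alpha(G)$. Therefore
\[
   c(gh)=\alpha(g)c(h)+c(g)=c(g)+c(h)\,.
\]
The orbit of $(0,0)$ is the graph of the homomorphism $c$.
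\end{proof}

\begin{proposition}\label{prop:point}
There is a point $x_0\in S$ such that $\eps(L,x_0)$ is rational for every ample line bundle $L$ on $S$.
\end{proposition}

\begin{proof}
Let $T$ be the subgroup from Lemma~\ref{lem:orbit}, and consider the \'etale covers
\[
   q:E\times F\to S\qquad\text{and}\qquad r:E\times F\to A=(E\times F)/T\,.
\]
With $x_0=q(0,0)$ we have $q^{-1}(x_0)=T=r^{-1}(0)$. So the blow-up of $E\times F$ along $T$ is a finite \'etale cover of both $\Bl_{x_0}(S)$ and $\Bl_0(A)$, and the two exceptional curves have the same pullback.

Since $r$ is an isogeny, there are an integer $n>0$ and an ample line bundle $L'$ on the abelian surface $A$ with $r^*L'\equiv n\,q^*L$. The Seshadri constant is the largest multiple of the exceptional curve that can be subtracted from the pullback of the line bundle without losing nefness, and nefness can be tested on a finite cover. Hence $n\,\eps(L,x_0)=\eps(L')$. This number is rational by Theorem~\ref{thm:formula}.
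\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bielliptic}]
If $\inf_x\eps(L,x)<\sqrt{L^2}$, then by Lemma~\ref{lem:finite} the infimum is one of the quotients $L\cdot C/\mult_xC$, and so it is rational. Otherwise $\eps(L,x)=\sqrt{L^2}$ for every $x\in S$. The infimum then equals $\eps(L,x_0)$, which is rational by Prop.~\ref{prop:point}.
\end{proof}

\end{document}
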